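\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\Z{\mathbb{Z}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\fl#1{\lfloor #1\rfloor}

\begin{document}

\title[Counting sparse squares]{An elementary bound for the number of
sparse squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Squares, sparse representations}
\subjclass[2020]{11A63, 11D61}

\begin{abstract}
Fix integers $m\ge 3$, $g\ge 2$ and $c_1,\ldots,c_m$. Ghioca, Ostafe, Saleh
and Shparlinski used the square sieve to show that at most
$(\log N)^{m-\gamma_m+o(1)}$ positive integers $n\le N$ satisfy
$$
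n^2=\sum_{i=1}^m c_i g^{k_i}
$$
with integer exponents $k_i$, where $0<\gamma_m<0.52$. We prove the stronger
bound $O\left((\log N)^{m-1}\right)$ in about a page, from the spacing of
consecutive squares. A slightly longer argument lowers the exponent to
$\lfloor m/2\rfloor+1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Set-up}
In connection with the dynamical Mordell--Lang conjecture, Ghioca, Ostafe,
Saleh and Shparlinski~\cite{GOSS} have studied how often the value of a
polynomial is a fixed linear combination of powers of a single number. Their
main result concerns squares. For integers $c_1,\ldots,c_m$ and $g\ge 2$, let
$\cN$ be the set of positive integers $n$ such that
\begin{equation}
\label{eq:main}
n^2=\sum_{i=1}^m c_i g^{k_i}
\qquad\text{for some } k_1,\ldots,k_m\in\Z .
\end{equation}
By~\cite[Theorem~1.2]{GOSS}, for $m\ge 3$ one has
\begin{equation}
\label{eq:GOSS}
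\#\{n\in\cN:~n\le N\}\le(\log N)^{m-\gamma_m+o(1)},
\end{equation}
where $\gamma_3=677/1969$ and $\gamma_m=677m/(1323m+1354)$ for $m\ge4$.

The proof of~\eqref{eq:GOSS} combines the square sieve of
Heath-Brown~\cite{HB}, a theorem of Baker and Harman~\cite{BaHa} on shifted
primes, and the character sum estimates of Weil and of Katz~\cite{Katz}. We
know of no other proof, and of no later improvement, for general $m$. For
three or four terms, Diophantine approximation gives much more precise
information in many cases, see~\cite{BeSc,CZ,DNR}.

Here we give a direct counting proof of~\eqref{eq:GOSS}, which uses none of
these results.

\subsection{Notation}
We write $U\ll V$ or $U=O(V)$ if $|U|\le cV$ for a constant $c$ that depends
only on the fixed data, such as $m$, $g$ and $c_1,\ldots,c_m$. The $p$-adic
order is denoted by $v_p$, and we put
$$
C=|c_1|+\cdots+|c_m|.
$$

\subsection{New results}
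Since $\gamma_m<1$, the bound~\eqref{eq:GOSS} follows from our first result.

\begin{theorem}
\label{thm:main}
For any integers $m\ge3$, $g\ge2$ and $c_1,\ldots,c_m$, and all $N\ge2$,
$$
\#\{n\in\cN:~n\le N\}\ll(\log N)^{m-1}.
$$
\end{theorem}

The coefficients and the exponents may have any signs, and the implied
constant is explicit. For $m=3$ the exponent is sharp: as in the lower bound
of~\cite[Section~1.3]{GOSS}, take $(c_1,c_2,c_3)=(1,2,1)$ and $n=g^a+g^b$.

The whole proof is in Section~\ref{sec:main}, and its idea is as follows. If
$x\in\cN$ is not divisible by $g$, then some term in the representation of
$x^2$ is bounded. Multiply the representation by $g^{2t}$ and delete this term.
For $t$ up to a constant multiple of $\log x$, the square nearest to what
remains is still $(g^tx)^2$. So each such $x$ uses up about $\log x$ sums of
$m-1$ terms, and there are only $O\left((\log x)^{m-1}\right)$ such sums of the
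relevant size. In essence this is a gap principle, of a kind familiar from
Ramanujan--Nagell equations, see for example~\cite{Beu}. Removing a power of
$g$ is also a standard step, used in~\cite{GOSS} for $m=2$.

With a little more work one can save about half of the exponent. This is not
needed for Theorem~\ref{thm:main}, but it improves that bound for $m\ge5$.

\begin{theorem}
\label{thm:half}
For any integers $m\ge1$, $g\ge2$ and $c_1,\ldots,c_m$, and all $N\ge2$,
$$
\#\{n\in\cN:~n\le N\}\ll(\log N)^{\fl{m/2}+1}.
$$
\end{theorem}

The proof borrows the merging of nearby exponents
from~\cite[Section~2.3]{GOSS}. It then treats the upper and lower halves of the
digits of a square separately, as Drmota and Rivat~\cite{DrRi} do in their
study of sums of digits.

Taking $N=g^K$ and letting each $c_i$ range over the digits $0,\ldots,g-1$, we
obtain the following.

\begin{cor}
Fix $m\ge1$ and $g\ge2$. Among the squares with $K$ digits in base $g$, only
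$O\left(K^{\fl{m/2}+1}\right)$ have at most $m$ non-zero digits.
\end{cor}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

\subsection{Preliminaries}
Shifting all exponents in~\eqref{eq:main} by $2$ shows that a positive integer
$n$ lies in $\cN$ if and only if $gn$ does. Hence every $n\in\cN$ is uniquely of
the form $g^tx$ with $t\ge0$ and $x$ in the set
$$
\cP=\{x\in\cN:~g\nmid x\}.
$$
In particular,
\begin{equation}
\label{eq:reduce}
\#\{n\in\cN:~n\le N\}\le(1+\log_gN)\,\#\{x\in\cP:~x\le N\}.
\end{equation}
We fix an integer $L_0\ge1$ with $g^{L_0}\ge Cg$.

\subsection{Counting in one range}

\begin{lemma}
\label{lem:range}
For every integer $L\ge L_0$, the set $\cP_L=\cP\cap(g^{2L},g^{4L}]$ satisfies
$$
L\cdot\#\cP_L\le m(10L)^{m-1}.
$$
\end{lemma}

\begin{proof}
For each $x\in\cP_L$ fix a representation $x^2=\sum_{i=1}^m c_ig^{k_i}$. Since
$g\nmid x$, we have $g^2\nmid x^2$, so $k_i\le1$ for at least one $i$. For
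$t=0,\ldots,L-1$ put
$$
n=g^tx\qquad\text{and}\qquad A=\sum_{i:\,k_i\ge2}c_ig^{k_i+2t}.
$$
Then $A$ is an integer, and
\begin{equation}
\label{eq:close}
|n^2-A|\le Cg^{1+2t}\le g^{L+2t}<g^{2L+t}<n.
\end{equation}
The open intervals $(n^2-n,n^2+n)$, $n=1,2,\ldots$, are pairwise disjoint. Thus
$A$ determines $n$, and $n$ determines the pair $(x,t)$. So $A$ takes exactly
$L\cdot\#\cP_L$ values.

On the other hand, \eqref{eq:close} and $n\le g^{5L-1}$ give
$0<A<2n^2<g^{10L}$, so $A$ is determined by its residue modulo $g^{10L}$. The
terms with $k_i+2t\ge10L$ do not affect this residue. Hence
$$
A\equiv c_1u_1+\cdots+c_mu_m \pmod{g^{10L}},
\qquad u_i\in\{0,g^2,g^3,\ldots,g^{10L-1}\},
$$
where $u_i=0$ for at least one $i$, namely for any $i$ with $k_i\le1$. There
are at most $m(10L)^{m-1}$ such vectors $(u_1,\ldots,u_m)$.
\end{proof}

\subsection{Summation}
The sets $\cP_L$ with $L=L_0,2L_0,4L_0,\ldots$ cover all elements of $\cP$
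greater than $g^{2L_0}$, and only those with $L\le\log_gN$ can meet $[1,N]$.
By Lemma~\ref{lem:range} we have $\#\cP_L\le10^{m-1}mL^{m-2}$. As $m\ge3$,
these bounds form a geometric progression with ratio at least $2$. Therefore
$$
\#\{x\in\cP:~x\le N\}\le g^{2L_0}+2\cdot10^{m-1}m\,(\log_gN)^{m-2}.
$$
Together with~\eqref{eq:reduce}, this proves Theorem~\ref{thm:main}. \qed

\section{Proof of Theorem~\ref{thm:half}}

\subsection{Preliminary transformations}
\label{sec:merge}
We use induction on $m$, starting from $m=0$, where $\cN$ is empty. The
exponent $\fl{m/2}+1$ does not decrease with $m$, so we may assume that all
$c_i$ are non-zero.

Fix an integer $\Delta$ with $2^\Delta\ge2C$. If $0\le k_j-k_i<\Delta$ for some
$i\ne j$, then two terms of~\eqref{eq:main} merge into
$(c_i+c_jg^{k_j-k_i})g^{k_i}$. Thus $n$ satisfies one of $O(1)$ fixed equations
with $m-1$ terms, and the induction hypothesis applies. Treating the $m!$
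orderings of the exponents separately, we may therefore assume that
$$
k_{i+1}\ge k_i+\Delta,\qquad i=1,\ldots,m-1.
$$

Put $u=\fl{k_1/2}$, $e_i=k_i-2u$ and $x=g^{-u}n$. Then
$$
x^2=\sum_{i=1}^m c_ig^{e_i},\qquad e_1\in\{0,1\}.
$$
The rational number $x$ has an integer square, so it is an integer. We have
$x^2=g^{e_1}(c_1+g^\Delta z)$ with $z\in\Z$, and $v_p(c_1)<\Delta$ for every
prime $p$. So for $p\mid g$ we get $v_p(x^2)=v_p(c_1g^{e_1})$, and hence
\begin{equation}
\label{eq:val}
v_p(x)\le v_p(c_1g)\qquad\text{for all primes } p\mid g.
\end{equation}
If $u<0$, then $g^{-u}$ divides $x$, and so it divides $c_1g$
by~\eqref{eq:val}. In all cases, then, $(Cg)^{-1}\le g^u\le N$. Thus $u$ takes
$O(\log N)$ values, and $x\le CgN$. Moreover,
$$
x^2\ge g^{e_m}-Cg^{e_m-\Delta}\ge g^{e_m}/2,
$$
so each $e_i$ takes $O(\log N)$ values.

Let $r=\fl{m/2}$. It remains to show that $x$ takes
$O\left((\log N)^r\right)$ values. We compare $x$ with $q=g^{e_{r+1}}$.

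\subsection{The upper terms}
Suppose that $x\ge q$. Then
$$
|x^2-A|\le Cq\le Cx,\qquad\text{where } A=\sum_{i=r+2}^m c_ig^{e_i}.
$$
The sum $A$ has $m-r-1\le r$ terms, so it takes $O\left((\log N)^r\right)$
values. If $x$ and $y$ give the same $A$, then $|x^2-y^2|\le C(x+y)$, that is,
$|x-y|\le C$. Hence each $A$ arises from $O(1)$ values of $x$.

\subsection{The lower terms}
Suppose now that $x<q$. We have
$$
x^2\equiv\sum_{i=1}^r c_ig^{e_i}\pmod q.
$$
Since $e_1\in\{0,1\}$, the vector $(e_1,\ldots,e_{r+1})$ takes
$O\left((\log N)^r\right)$ values. Fix this vector, and one $x$ that gives it.
Any $y$ that gives the same vector satisfies $q\mid(y-x)(y+x)$.

Let $p\mid g$ be prime, and put $a=v_p(q)$ and $b=v_p(2c_1g)$. The factors
$y\pm x$ differ by $2x$, so by~\eqref{eq:val} one of them has $p$-adic order at
most $b$. The other then has order at least $a-b$, which confines $y$ to at
most $2p^b$ classes modulo $p^a$. By the Chinese remainder theorem, $y$ lies in
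$O(1)$ classes modulo $q$. So there are $O(1)$ such $y$ with $0<y<q$, and
Theorem~\ref{thm:half} follows. \qed

\section{Comments}

The proof of Theorem~\ref{thm:main} gives the same bound with $n^\nu$ in place
of $n^2$, for any fixed integer $\nu\ge2$. Choose $L_0$ with
$g^{L_0}\ge Cg^{\nu-1}$, and in Lemma~\ref{lem:range} take
$A=\sum_{k_i\ge\nu}c_ig^{k_i+\nu t}$. Then
$$
|n^\nu-A|\le g^{L+\nu t}<n^{\nu-1}.
$$
The intervals $(n^\nu-n^{\nu-1},n^\nu+n^{\nu-1})$ are again pairwise disjoint,
and one counts the values of $A$ modulo $g^{5\nu L}$. In particular, the
extension of~\cite{BaHa} to arithmetic progressions, which the sieve would
require (see~\cite[Section~6]{GOSS}), is not needed.

Our arguments do rely on all terms having the same base. They do not cover
the sums $\sum c_ig_i^{k_i}$ with positive coefficients and different bases, to
which the sieve also applies according to~\cite[Section~6]{GOSS}.

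The best exponent for large $m$ is not determined here. The examples
$n=g^{h_1}+\cdots+g^{h_s}$ from~\cite[Section~1.3]{GOSS} show that it is at least
about $\sqrt{2m}$, while Theorem~\ref{thm:half} shows that it is at most
$\fl{m/2}+1$.

\appendix

\section{Approximations to values of polynomials}

We have not used the other theorem of~\cite{GOSS}, whose proof there is already
elementary. So that both theorems are covered, we give that proof in condensed
form, with no claim of novelty.

\begin{prop}[{\cite[Theorem~1.1]{GOSS}}]
Fix $c_1,\ldots,c_m,\lambda\in\mathbb{C}$, a real number $B$ and a non-constant
$Q\in\mathbb{C}[X]$. For $N\ge2$, only $O\left((\log N)^m\right)$ positive
integers $n\le N$ satisfy
$$
\Bigl|Q(n)-\sum_{i=1}^m c_i\lambda^{k_i}\Bigr|\le B
\qquad\text{for some } k_1,\ldots,k_m\in\Z.
$$
\end{prop}

\begin{proof}
Uniformly in $w\in\mathbb{C}$, the inequality
\begin{equation}
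\label{eq:disc}
|Q(n)-w|\le B+C
\end{equation}
has $O(1)$ integer solutions, since factoring $Q-w$ shows that $n$ is within
$O(1)$ of one of its roots. Taking $w=0$ settles the cases $m=0$ and
$|\lambda|\in\{0,1\}$. Replacing $\lambda$ by $1/\lambda$ if necessary, we assume
that $|\lambda|>1$.

By induction, as in Section~\ref{sec:merge}, we may assume that
$\mu=\min_i|c_i|$ is positive and that any two exponents differ by at least
$\Delta$, where $\Delta$ is fixed with $\mu|\lambda|^\Delta\ge2C$. If $k$ is the
largest exponent, then
$$
\mu|\lambda|^k/2\le\Bigl|\sum_{i=1}^m c_i\lambda^{k_i}\Bigr|\le|Q(n)|+B,
$$
so every non-negative $k_i$ is $O(\log N)$. Hence
$w=\sum_{k_i\ge0}c_i\lambda^{k_i}$ takes $O\left((\log N)^m\right)$ values, and
$n$ satisfies~\eqref{eq:disc} for one of them.
\end{proof}

\end{document}
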